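\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator*{\res}{res}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Random Matrices with External Source and Pl\"ucker Relations for General $\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every even $\beta$ we show that the partition function of the $\beta$ ensemble with external source satisfies explicit bilinear equations. For $\beta = 2$ they say that it is a KP $\tau$ function, and for $\beta \geq 4$ they characterize the model. For every other $\beta > 0$ we show that no equation of this kind holds for all weights.
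\end{abstract}

\section{Introduction}

Fix $\beta = 2\theta > 0$ and a measure $d\mu(x) = w(x)dx$ on $\R$ whose moments all exist. For $a = (a_1, \dots, a_n)$ we study the partition function
\begin{equation} \label{eq:Z}
Z_n(a) = \frac{1}{n!} \int_{\R^n} B_n(a;x) \lvert \Delta(x) \rvert^{\beta} d\mu(x), \qquad Z_0 = 1,
\end{equation}
where $\Delta(x) = \prod_{i<j}(x_i - x_j)$, $d\mu(x) = d\mu(x_1) \cdots d\mu(x_n)$, and $B_n$ is the multivariate Bessel function, normalized as in \eqref{eq:B}. We read $Z_n$ as a formal power series in $a$, obtained by integrating the Taylor series of $B_n$ term by term. Our question is which nonlinear equations it satisfies regardless of the weight $w$.

For $\beta = 1, 2, 4$, $Z_n(a)$ is a constant multiple of
\begin{equation}
\int e^{\Real \Tr (AM)} \prod^n_{i=1} w(x_i) \, dM.
\end{equation}
Here $M$ runs over the real symmetric, Hermitian or quaternion self-dual $n \times n$ matrices, the $x_i$ are its eigenvalues, and the $a_i$ are the eigenvalues of the source $A$. The choice $w = e^{-V}$ gives the matrix model with external source \cite{BH96}, and multiplying $w$ by an indicator function gives its gap probabilities. The Wishart ensemble of $N \geq n$ samples with covariance $\Sigma$ corresponds to $A = -\theta N \Sigma^{-1}$ and $w(x) = x^{\theta(N-n+1)-1}$ on $(0,\infty)$.

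For $\beta = 2$, Wang \cite{Wang09} proved that the Schur expansion of $Z_n$, written in the power sums of the $a_i$, is a KP $\tau$ function. Let $a^{(j)}$ denote $a$ with its $j$-th coordinate removed, and put $W_n = \Delta Z_n$. Wang's theorem is equivalent to the identity
\begin{equation} \label{eq:Plucker}
\sum^{n+1}_{j=1} (-1)^j W_n(a^{(j)}) W_n(b, a_j) = 0, \qquad a \in \C^{n+1}, \quad b \in \C^{n-1},
\end{equation}
because the Taylor coefficients of \eqref{eq:Plucker} are the Pl\"ucker relations among the Schur coefficients of $Z_n$. If $\beta \neq 2$ and $n \geq 2$, then \eqref{eq:Plucker} fails for some weights (remark \ref{rmk:failure}).

Our main result extends Wang's theorem to all even $\beta$, and in particular to quaternion self-dual matrices. To state it, let $\theta$ be a positive integer and write
\begin{equation}
\bar{u} = \sum_k u_k, \qquad R(u,v) = \prod_{k,i} (u_k - v_i), \qquad \Omega(u) = \prod_{k \neq l} (u_k - u_l)^{\theta}.
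\end{equation}
We call a point \emph{regular} if its coordinates are distinct. For $h$ holomorphic near $p \in \C^n$, we normalize the iterated residue by
\begin{equation}
\res_{u=p} \frac{h(u)}{\prod_k (u_k - p_k)^{\theta}} = (\partial_{u_1} \cdots \partial_{u_n})^{\theta-1} h(p).
\end{equation}
Let $F(u,c)$ be symmetric in $u \in \C^n$, where $c$ is one further variable, and let $G(v)$ be symmetric in $v \in \C^{m+1}$. At regular points $a \in \C^{n+1}$ and $(b,c) \in \C^m \times \C$ we define
\begin{align}
(\psi F)(a) &= \sum^{n+1}_{j=1} \res_{u = a^{(j)}} \frac{\Omega(u)}{R(u,a)^{\theta}} F(u, \bar{a} - \bar{u}), \label{eq:psi} \\
(\psi^* G)(b,c) &= \res_{(v_1, \dots, v_m) = b} \frac{\Omega(v)}{R(v,b)^{\theta}} G(v), \label{eq:psistar}
\end{align}
where in \eqref{eq:psistar} the variable $v_{m+1}$ is first eliminated by $\bar{v} = \bar{b} + c$. These operators play the parts of exterior and interior multiplication. They involve only finitely many derivatives, and we shall see that they also act on formal power series.

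For $x \in \C^{n+1}$, $y \in \C^m$ and $k \geq 0$, put
\begin{equation} \label{eq:Q}
Q_k(x,y) = \sum^{n+1}_{i=1} x_i^k \frac{R(y,x_i)^{\beta-1}}{R(x^{(i)},x_i)} = \frac{(-1)^{n+m}}{2\pi i} \oint z^k \frac{\prod_l (z - y_l)^{\beta-1}}{\prod_i (z - x_i)} dz,
\end{equation}
the contour being a large circle. This polynomial is symmetric in $x$ and in $y$. It is homogeneous of degree $k + (\beta-1)m - n$, and vanishes if that number is negative. Substituting the Dunkl operators \eqref{eq:Dunkl} in $a$ and in $b$ for $x$ and $y$ gives a differential operator $Q_k(T^a,T^b)$. Finally, let $\xi(t,z) = \sum_{r \geq 1} t_r z^r$ with formal variables $t_r$, and let $Z_n(a;t)$ be the partition function of $d\mu_t(x) = e^{\xi(t,x)} d\mu(x)$.

\begin{thm} \label{thm:main}
Let $\beta$ be a positive even integer. For all $n, m, k \geq 0$,
\begin{multline} \label{eq:bilinear}
\psi \left[ Z_n(u;t) \, \partial_c^k e^{\xi(t-t',\partial_c)} (\psi^* Z_{m+1})(b,c;t') \right] (a) \\
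= Q_k(T^a,T^b) Z_{n+1}(a;t) Z_m(b;t').
\end{multline}
Consequently, for each $n \geq 2$ the single function $F = Z_n$ satisfies the quadratic equation
\begin{equation} \label{eq:closed}
Q_1(T^a,T^b) L_0(F) = Q_0(T^a,T^b) L_1(F), \qquad a \in \C^{n+1}, \quad b \in \C^{n-1},
\end{equation}
where $L_k(F) = \psi [ F(u) \, \partial_c^k (\psi^* F)(b,c) ] (a)$.
\end{thm}

These are identities of formal series. If $\int e^{sx} d\mu(x) < \infty$ for all $s$ in an open interval, as in the Wishart case, then they also hold for the convergent integrals, at every regular point $(a,b)$ with coordinates in that interval.

For $\beta = 2$ the polynomials in \eqref{eq:closed} are $Q_0 = 0$ and $Q_1 = -1$, and $\Delta(a)\Delta(b) L_0(Z_n)$ is the left side of \eqref{eq:Plucker} up to sign. So in this case \eqref{eq:closed} is exactly Wang's theorem. For $\beta = 4$ each residue takes one derivative per variable. For instance, \eqref{eq:bilinear} with $n = k = 0$, $m = 1$ and $t = t' = 0$ is
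\begin{equation}
\left( (b-a)^2 (\partial_b - \partial_a) + 6(b-a) \right) Z_2(b,a) = (\partial_b - \partial_a)^3 Z_1(a) Z_1(b).
\end{equation}

The KP property does not single out the matrix model: \eqref{eq:Plucker} remains true for $\beta = 2$ if $\prod_i w(x_i)$ is replaced by $\det(f_i(x_j))/\Delta(x)$. For larger $\beta$, equation \eqref{eq:closed} does single it out.

\begin{thm} \label{thm:converse}
Let $\beta \geq 4$ be even and $n \geq 2$. Let $I$ be an open interval, and let $U$ be a positive continuous symmetric function on $I^n$ such that $U(x) e^{\varepsilon \sum \lvert x_i \rvert}$ is integrable for some $\varepsilon > 0$. Then
\begin{equation} \label{eq:F}
F(a) = \frac{1}{n!} \int_{I^n} B_n(a;x) \Delta(x)^{\beta} U(x) dx
\end{equation}
satisfies \eqref{eq:closed} if and only if $U(x) = \prod_i w(x_i)$ for some positive function $w$.
\end{thm}

The restriction to even $\beta$ in theorem \ref{thm:main} cannot be removed. Let $\cM$ be the set of measures $w(x)dx$ with $w \geq 0$ continuous and compactly supported. For these $Z_n$ is entire. Given $n \geq 1$, $a \in \C^n$ and a multi-index $\alpha$, we regard $\partial^{\alpha} Z_n(a)$ as a function on $\cM$.

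\begin{thm} \label{thm:sharp}
Let $\beta > 0$.
\begin{enumerate}
\item[(i)] The functions $\partial^{\alpha} Z_n(a)$, taken over all $n \geq 1$, all $\alpha$ and all real $a_1 > \dots > a_n$, are algebraically independent over $\C$ if and only if $\beta$ is not an even integer.
\item[(ii)] If $\beta$ is not an integer, then every linearly independent family of functions $\partial^{\alpha} Z_n(a)$, with no restriction on the points $a$, is algebraically independent. If $\beta$ is an integer, this fails already for $a = 0$.
\end{enumerate}
\end{thm}

In particular, for real symmetric matrices no polynomial identity valid for all weights connects finitely many values and derivatives of $Z_1, Z_2, \dots$ at sources with simple spectrum, even if its coefficients depend on those sources. This rules out Pl\"ucker relations, with or without derivatives, and polynomial PDEs in the $a_i$.

The earlier integrability results for an arbitrary weight and an arbitrary source that we know of all concern $\beta = 2$, and rest on determinants. The link between determinants in external field variables and the KP hierarchy appears in \cite{KMMMZ}. Toda and multi-component KP structures were found in \cite{ZJ} and \cite{AvMV}. After \cite{Wang09}, Harnad and Orlov \cite{HO} obtained KP-Toda $\tau$ functions for more general couplings and for two-matrix models. Baik and Wang \cite{BW} showed that the partition functions of all sizes together solve the discrete KP hierarchy. For $\beta = 1, 4$, sources of rank one were treated by contour integrals in \cite{Mo, Wang12}.

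Without a source, the cases $\beta = 1, 4$ are governed by the Pfaff lattice \cite{AvM}, and Sinclair \cite{Sinclair1, Sinclair2} has recently derived Hirota equations from hyperpfaffians when $\beta$ is the square of an even integer. Whether integrability has a nontrivial $\beta$ deformation was raised as an open question in \cite{MMZ}. Theorems \ref{thm:main} and \ref{thm:sharp} answer it for weight-independent polynomial equations in the source variables. At zero source, \eqref{eq:bilinear} also yields a Hirota equation for every even $\beta$, square or not (remark \ref{rmk:Hirota}).

The operator $\psi$ comes from the work of Felder and Veselov \cite{FV} on the Baker--Akhiezer function of the Calogero--Moser system, which develops the method of adding a particle from \cite{CV}. Formula \eqref{eq:add} below is a symmetrized form of \cite[Theorem 2.1]{FV}. We combine it with an adjoint formula for $\psi^*$.

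\begin{remark}
For $\beta \geq 4$ our equations are written in the eigenvalues of the source, as \eqref{eq:Plucker} is. We do not construct a Lax pair for them. For odd $\beta$, theorem \ref{thm:sharp} leaves room for integral identities and for equations at degenerate sources.
\end{remark}

Section \ref{sec:prelim} collects the facts about Bessel functions that we use. The three theorems are proved in sections \ref{sec:main}, \ref{sec:converse} and \ref{sec:sharp}.

\section{Dunkl operators and multivariate Bessel functions} \label{sec:prelim}

Our general reference is \cite{Rosler}. Let $s_{ij}$ exchange $a_i$ and $a_j$. The Dunkl operators
\begin{equation} \label{eq:Dunkl}
T_i = \frac{\partial}{\partial a_i} + \theta \sum_{j \neq i} \frac{1}{a_i - a_j} (1 - s_{ij}), \qquad i = 1, \dots, n,
\end{equation}
commute with each other. The Dunkl kernel $E_n(a;x)$ is the entire function determined by $T_i E_n = x_i E_n$ and $E_n(0;x) = 1$. It satisfies $E_n(\sigma a; \sigma x) = E_n(a;x)$ for $\sigma \in S_n$ and $E_n(\lambda a; x) = E_n(a; \lambda x)$ for $\lambda \in \C$. For real $x$,
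\begin{equation} \label{eq:bound}
\lvert E_n(a;x) \rvert \leq \max_{\sigma \in S_n} e^{\Real a \cdot \sigma x}.
\end{equation}
We set
\begin{equation} \label{eq:B}
J^{\theta}_n(a;x) = \frac{1}{n!} \sum_{\sigma \in S_n} E_n(a; \sigma x), \qquad B_n = \frac{J^{\theta}_n}{c_n}, \qquad c_n = \prod^n_{j=1} \frac{\Gamma(j\theta)}{\Gamma(\theta)},
\end{equation}
and $B_0 = 1$. For $\beta = 1, 2, 4$, $J^{\theta}_n$ is the average of $e^{\Real \Tr(AM)}$ over the matrices $M$ with spectrum $x$. For every symmetric polynomial $p$,
\begin{equation} \label{eq:eigen}
p(T) B_n(a;x) = p(x) B_n(a;x).
\end{equation}
The Jack polynomials $P_{\kappa}$ with $l(\kappa) \leq n$ form a homogeneous basis of the symmetric polynomials in $n$ variables, and \cite{BF}
\begin{equation} \label{eq:Jack}
B_n(a;x) = \sum_{l(\kappa) \leq n} \gamma_{\kappa} P_{\kappa}(a) P_{\kappa}(x), \qquad \gamma_{\kappa} > 0.
\end{equation}

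We need two further known results. The first is the shift principle \cite{Heckman, Opdam}: for $\theta \geq 0$,
\begin{equation} \label{eq:shift}
\Delta(T) J^{\theta}_n(a;x) = \frac{\Delta(a) \Delta(x)^2}{d_{\theta}} J^{\theta+1}_n(a;x), \qquad d_{\theta} = n! \prod^n_{j=2} \prod^{j-1}_{l=1} (j\theta + l).
\end{equation}
The second is due to R\"osler and de Jeu.

\begin{prop}[{\cite[Corollary 1 and the value of $v_e$ in Section 1]{RdJ}}] \label{prop:RdJ}
Let $\theta > 0$. There are constants $v_{\sigma}$, $\sigma \in S_n$, with $v_{\mathrm{id}} \neq 0$, such that for real $a_1 > \dots > a_n$ and $x_1 > \dots > x_n$,
\begin{equation}
\lim_{r \to +\infty} r^{\theta \binom{n}{2}} e^{-ir a \cdot \sigma x} E_n(a; ir \sigma x) = \frac{v_{\sigma}}{\Delta(a)^{\theta} \Delta(x)^{\theta}}.
\end{equation}
\end{prop}

From here until the end of section \ref{sec:converse}, $\theta$ is a positive integer. Let $\cR$ be the graded ring $\C[a][\Delta(a)^{-1}]$, the number of variables being clear from the context. A \emph{quasi-exponential} is a finite sum $\sum_{\eta} \rho_{\eta}(a) e^{a \cdot \eta}$ over distinct regular points $\eta$, with $\rho_{\eta} \in \cR$. Its coefficients $\rho_{\eta}$ are unique. We write $f \approx g$ if the coefficients of $f - g$ have only homogeneous components of negative degree.

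If we expand $T^{\alpha}$ and move all permutations to the right, we find that on symmetric functions
\begin{equation} \label{eq:triangular}
T^{\alpha} = \partial^{\alpha} + \sum_{\lvert \alpha' \rvert < \lvert \alpha \rvert} r_{\alpha \alpha'} \partial^{\alpha'},
\end{equation}
with $r_{\alpha \alpha'} \in \cR$ homogeneous of degree $\lvert \alpha' \rvert - \lvert \alpha \rvert$. (This holds for every $\theta$.) In particular, $\sum_i T_i^2$ acts on symmetric functions as $\sum_i \partial_i^2 + 2\theta \sum_{i<j} (a_i - a_j)^{-1} (\partial_i - \partial_j)$. Conjugating by $\Delta^{\theta}$, we see that $\Phi_n(a;x) = \Delta(a)^{\theta} B_n(a;x)$ satisfies
\begin{equation} \label{eq:CM}
H_n \Phi_n = (x \cdot x) \Phi_n, \qquad H_n = \sum^n_{i=1} \frac{\partial^2}{\partial a_i^2} - \sum_{i<j} \frac{2\theta(\theta-1)}{(a_i - a_j)^2}.
\end{equation}
It is well known that $B_n$ is an elementary function for integer $\theta$; see \cite{CV, Heckman, BH03}. We need this fact in the following form.

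\begin{prop} \label{prop:leading}
For regular $x$, the function $\Phi_n(\cdot\,;x)$ is a quasi-exponential, and
\begin{equation}
\Phi_n(a;x) \approx \sum_{\sigma \in S_n} \Delta(\sigma x)^{-\theta} e^{a \cdot \sigma x}.
\end{equation}
\end{prop}

\begin{proof}
Start from $J^0_n = \frac{1}{n!} \sum_{\sigma} e^{a \cdot \sigma x}$ and apply \eqref{eq:shift} $\theta$ times. By \eqref{eq:triangular}, the step from $J^k_n$ to $J^{k+1}_n$ multiplies the top homogeneous component of the coefficient of $e^{a \cdot \sigma x}$ by $d_k / (\Delta(a) \Delta(\sigma x))$. Since $d_k = \prod^n_{j=1} \frac{(jk+j)!}{(k+1)(jk)!}$, we have $d_0 \cdots d_{\theta-1} = \prod^n_{j=1} \frac{(j\theta)!}{\theta!} = n! \, c_n$.
\end{proof}

\begin{remark} \label{rmk:failure}
Let $n \geq 2$, and let $\mu$ consist of unit masses at distinct points $x_1, \dots, x_n$. This is a weak limit of measures in $\cM$, and $Z_n = \Delta(x)^{\beta} B_n(\cdot\,;x)$. The exponential of $\sum_{k<n} (a_k + b_k) x_k + (a_n + a_{n+1}) x_n$ occurs in \eqref{eq:Plucker} only for $j = n$ and $j = n+1$. The top components of its two coefficients are nonzero multiples of $(\Delta(a^{(j)}) \Delta(b,a_j))^{1-\theta}$, which cannot cancel unless $\theta = 1$. So \eqref{eq:Plucker} fails for even $\beta \geq 4$. When $\beta$ is not even, it fails by theorem \ref{thm:sharp}.
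\end{remark}

\section{Proof of theorem \ref{thm:main}} \label{sec:main}

The main step is to compute $\psi$ and $\psi^*$ on Bessel functions. We show that the results are Calogero--Moser eigenfunctions, and then identify them by their leading terms. The following uniqueness statement is standard in the theory of Baker--Akhiezer functions.

\begin{lemma} \label{lemma:unique}
Let $H = \sum_i \partial_i^2 - V$, where $V \in \cR$ is zero or homogeneous of degree $-2$. If two quasi-exponentials $f \approx g$ satisfy $Hf = \lambda f$ and $Hg = \lambda g$, then $f = g$.
\end{lemma}

\begin{proof}
Suppose that $f - g$ has a nonzero term $\rho(a) e^{a \cdot \eta}$. Then
\[
(\eta \cdot \eta - \lambda) \rho + 2 \eta \cdot \nabla \rho + H\rho = 0.
\]
Let $\rho_0$ be the top homogeneous component of $\rho$, of degree $d < 0$. The terms of degree $d$ give $\eta \cdot \eta = \lambda$, and then the terms of degree $d-1$ give $\eta \cdot \nabla \rho_0 = 0$. Hence $\rho_0(a) = \rho_0(a + s\eta) = s^d \rho_0(\eta + a/s)$. As $\eta$ is regular, this tends to $0$ when $s \to \infty$. So $\rho_0 = 0$, a contradiction.
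\end{proof}

For $u \in \C^n$ and $v = (v', v_{n+1}) \in \C^{n+1}$, define $K$ and $K_0$ by
\begin{equation}
K(u;v) = (-1)^{\theta \binom{n}{2}} \frac{\Delta(u)^{\theta} \Delta(v)^{\theta}}{R(u,v)^{\theta}} = \frac{K_0(u;v)}{\prod^n_{k=1} (u_k - v_k)^{\theta}}.
\end{equation}
The function $K_0$ is homogeneous of degree $0$, has poles only along $u_k = v_i$ with $i \neq k$, and equals $1$ at $u = v'$. We introduce two operators on functions of $n+1$ variables:
\begin{align}
(Df)(v) &= (\partial_{u_1} \cdots \partial_{u_n})^{\theta-1} \left[ K_0(u;v) f(u, \bar{v} - \bar{u}) \right] \big\rvert_{u = v'}, \\
(D^*g)(u,c) &= (\partial_{v_1} \cdots \partial_{v_n})^{\theta-1} \left[ K_0(u;v) g(v) \right] \big\rvert_{v' = u},
\end{align}
where in the second line $v_{n+1}$ is eliminated by $\bar{v} = \bar{u} + c$ before differentiating. We have $\Omega(u) = (-1)^{\theta \binom{n}{2}} \Delta(u)^{\beta}$ and
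\[
\frac{\Omega(v)}{R(v,u)^{\theta}} = \frac{\Delta(v)^{\theta}}{\Delta(u)^{\theta}} \frac{K_0(u;v)}{\prod_k (v_k - u_k)^{\theta}}.
\]
Therefore \eqref{eq:psi}, and \eqref{eq:psistar} with $m = n$, become
\begin{align}
\Delta(a)^{\theta} (\psi F)(a) &= \sum^{n+1}_{j=1} (-1)^{\theta(n+1-j)} D[\Delta(u)^{\theta} F](a^{(j)}, a_j), \label{eq:psiD} \\
\Delta(b)^{\theta} (\psi^* G)(b,c) &= D^*[\Delta(v)^{\theta} G](b,c). \label{eq:psistarD}
\end{align}

By the Leibniz rule, each of $D$ and $D^*$ equals $\prod^n_{k=1} (\partial_k - \partial_{n+1})^{\theta-1}$ plus a differential operator whose coefficients lie in $\cR$ and have negative degree. Thus, for constants $C_{\eta}$,
\begin{equation} \label{eq:symbol}
f \approx \sum_{\eta} C_{\eta} e^{v \cdot \eta} \quad \Longrightarrow \quad Df \approx D^*f \approx \sum_{\eta} C_{\eta} R(\eta', \eta_{n+1})^{\theta-1} e^{v \cdot \eta}.
\end{equation}

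\begin{lemma} \label{lemma:intertwine}
Let $H' = H_n + \partial_c^2$, acting in the variables $(u,c)$. Then $H_{n+1} D = D H'$ and $H' D^* = D^* H_{n+1}$.
\end{lemma}

\begin{proof}
We first recall the kernel identity $H^u_n K = H^v_{n+1} K$; see \cite[Section 5]{FV} for its history. List the $2n+1$ variables as $z_p$, with $\epsilon_p = 1$ for the $u_k$ and $\epsilon_p = -1$ for the $v_i$. Then $K = \pm \prod_{p<q} (z_p - z_q)^{\theta \epsilon_p \epsilon_q}$, and
\[
K^{-1} \sum_p \epsilon_p \frac{\partial^2 K}{\partial z_p^2} = \theta(\theta-1) \sum_{p<q} \frac{\epsilon_p + \epsilon_q}{(z_p - z_q)^2},
\]
because the terms $2\theta^2 \epsilon_p \epsilon_q \epsilon_r / ((z_p - z_q)(z_p - z_r))$ cancel in cyclic triples. This is the kernel identity.

Now put $\cK = \chi(\bar{v} - \bar{u} - c) K(u;v)$, where $\chi(s) = 1/s$. Then
\begin{align*}
H' \cK &= \chi H^u_n K - 2\chi' \sum_k \partial_{u_k} K + (n+1) \chi'' K, \\
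H^v_{n+1} \cK &= \chi H^v_{n+1} K + 2\chi' \sum_i \partial_{v_i} K + (n+1) \chi'' K.
\end{align*}
Since $K$ is invariant under a common translation of all its variables, $H' \cK = H^v_{n+1} \cK$.

Consider the conditions $\lvert u_k - v_k \rvert = \varepsilon$ for $k \leq n$ and $\lvert c - v_{n+1} \rvert = (n+1)\varepsilon$, with $\varepsilon$ small. They define a torus in $(u,c)$ around a fixed regular $v$, and a torus in $v$ around a fixed regular $(u,c)$. Integrating first over the last coordinate, we get from Cauchy's formula
\[
(Df)(v) = C \oint \cK f(u,c) \, du \, dc, \qquad (D^*g)(u,c) = C^* \oint \cK g(v) \, dv,
\]
with constants $C$ and $C^*$. Each torus can be kept fixed while the free point moves slightly. So we may differentiate under the integral sign, use $H' \cK = H^v_{n+1} \cK$, and integrate by parts. This gives both relations.
\end{proof}

\begin{lemma} \label{lemma:key}
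For all $x \in \C^n$, $z \in \C$ and $y \in \C^{m+1}$,
\begin{align}
\psi \left[ B_n(u;x) e^{cz} \right] (a) &= R(x,z)^{\beta-1} B_{n+1}(a; x, z), \label{eq:add} \\
\psi^* \left[ B_{m+1}(\cdot\,;y) \right] (b,c) &= \sum^{m+1}_{j=1} \frac{B_m(b; y^{(j)}) e^{c y_j}}{R(y^{(j)}, y_j)}. \label{eq:remove}
\end{align}
\end{lemma}

\begin{proof}
The singularities on the right of \eqref{eq:remove} are removable, since the sum is symmetric in $y$ and has at most simple poles along $y_i = y_j$. By continuity we may therefore take $(x,z)$ and $y$ regular.

Proposition \ref{prop:leading}, \eqref{eq:symbol} and the factorization $\Delta(\sigma x, z) = \Delta(\sigma x) R(x,z)$ give
\[
D[\Phi_n(u;x) e^{cz}](v) \approx R(x,z)^{2\theta-1} \sum_{\sigma \in S_n} \Delta(\sigma x, z)^{-\theta} e^{v \cdot (\sigma x, z)}.
\]
Put $v = (a^{(j)}, a_j)$, and let $\eta$ be obtained by inserting $z$ into $\sigma x$ at position $j$. Then $v \cdot (\sigma x, z) = a \cdot \eta$ and $\Delta(\eta) = (-1)^{n+1-j} \Delta(\sigma x, z)$. As $j$ and $\sigma$ vary, $\eta$ runs once through the rearrangements of $(x,z)$. Hence by \eqref{eq:psiD} and proposition \ref{prop:leading},
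\[
\Delta(a)^{\theta} \psi[B_n(u;x) e^{cz}](a) \approx R(x,z)^{\beta-1} \Phi_{n+1}(a;x,z).
\]
By \eqref{eq:CM}, lemma \ref{lemma:intertwine} and the permutation invariance of $H_{n+1}$, both sides are eigenfunctions of $H_{n+1}$ with eigenvalue $x \cdot x + z^2$. Lemma \ref{lemma:unique} shows that they are equal, which is \eqref{eq:add}.

For \eqref{eq:remove}, we use $D^*$ and $H'$ with $m$ in place of $n$. Summing over the rearrangements $\eta = (\eta', \eta_{m+1})$ of $y$, we have
\[
D^*[\Phi_{m+1}(\cdot\,;y)](b,c) \approx \sum_{\eta} \frac{e^{b \cdot \eta' + c \eta_{m+1}}}{\Delta(\eta')^{\theta} R(\eta', \eta_{m+1})} \approx \sum^{m+1}_{j=1} \frac{\Phi_m(b; y^{(j)}) e^{c y_j}}{R(y^{(j)}, y_j)}.
\]
The first and last expressions are eigenfunctions of $H'$ with eigenvalue $y \cdot y$, so they are equal by lemma \ref{lemma:unique}. Now apply \eqref{eq:psistarD}.
\end{proof}

Comparing homogeneous components in $(x,z)$ and in $y$, we see that \eqref{eq:add} and \eqref{eq:remove} hold term by term for the Taylor series. By \eqref{eq:Jack}, it follows that $\psi$ and $\psi^*$ map polynomials to polynomials. They change degrees by $-(\beta-1)n$ and by $m$ respectively, and so they act on formal series. In the formal setting, the computation below is carried out one homogeneous component at a time. In the convergent setting, \eqref{eq:bound} and Cauchy's estimates justify differentiation under the integral sign.

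Apply \eqref{eq:remove} inside the integral defining $Z_{m+1}$. The $m+1$ terms contribute equally. Renaming $y_j$ as $z$ and using $\Delta(y,z) = \Delta(y) R(y,z)$, we get
\begin{equation} \label{eq:step1}
(\psi^* Z_{m+1})(b,c;t') = \frac{1}{m!} \int e^{cz} B_m(b;y) R(y,z)^{\beta-1} \Delta(y)^{\beta} d\mu_{t'}(y) d\mu_{t'}(z).
\end{equation}
The operator $\partial_c^k e^{\xi(t-t',\partial_c)}$ turns $d\mu_{t'}(z)$ into $z^k d\mu_t(z)$. We then multiply by $Z_n(u;t)$ and apply \eqref{eq:add}. The left side of \eqref{eq:bilinear} becomes
\begin{multline} \label{eq:step2}
\frac{1}{n! \, m!} \int B_{n+1}(a;x,z) B_m(b;y) \, z^k R(x,z)^{\beta-1} R(y,z)^{\beta-1} \\
\times \Delta(x)^{\beta} \Delta(y)^{\beta} d\mu_t(x) d\mu_t(z) d\mu_{t'}(y).
\end{multline}
Here $R(x,z)^{\beta-1} \Delta(x)^{\beta} = \Delta(x,z)^{\beta} / R(x,z)$. We rename $z$ as $x_{n+1}$ and average over the permutations of $x_1, \dots, x_{n+1}$, as is done for $\beta = 2$ without a source in \cite[Appendix A]{OK}. By \eqref{eq:Q}, the result is
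\begin{equation} \label{eq:step3}
\frac{1}{(n+1)! \, m!} \int B_{n+1}(a;x) B_m(b;y) Q_k(x,y) \Delta(x)^{\beta} \Delta(y)^{\beta} d\mu_t(x) d\mu_{t'}(y).
\end{equation}
By \eqref{eq:eigen}, this is the right side of \eqref{eq:bilinear}.

Finally, take $m = n-1$ and $t = t' = 0$. Then $L_k(Z_n) = Q_k(T^a,T^b) Z_{n+1}(a) Z_{n-1}(b)$. The operators $Q_0(T^a,T^b)$ and $Q_1(T^a,T^b)$ commute, so \eqref{eq:closed} follows. This proves theorem \ref{thm:main}.

\begin{remark} \label{rmk:Hirota}
Let $\tau_n(t) = c_n Z_n(0;t)$ and $[z^{-1}] = (z^{-1}, z^{-2}/2, \dots)$. When $a = b = 0$ and $k = 0$, the variable $z$ in \eqref{eq:step2} can be symmetrized either with $x$ or with $y$. Equating the two results and using the contour integral in \eqref{eq:Q}, we get for every even $\beta$
\begin{multline}
\oint z^{(\beta-1)m-n-1} \tau_{n+1}(t + [z^{-1}]) \, \tau_m(t' - (\beta-1)[z^{-1}]) \, dz \\
= \oint z^{(\beta-1)n-m-1} e^{\xi(t-t',z)} \tau_n(t - (\beta-1)[z^{-1}]) \, \tau_{m+1}(t' + [z^{-1}]) \, dz,
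\end{multline}
where the integrals are formal residues. For $\beta = 2$ this is the bilinear identity of the Toda chain.
\end{remark}

\section{Proof of theorem \ref{thm:converse}} \label{sec:converse}

If $U$ is a product, then \eqref{eq:closed} holds by theorem \ref{thm:main}. Conversely, assume that the function \eqref{eq:F} satisfies \eqref{eq:closed}. For $x \in I^{n+1}$ and $y \in I^{n-1}$, put
\[
q_i = \frac{R(y,x_i)^{\beta-1}}{R(x^{(i)},x_i)}, \qquad X_i = U(x^{(i)}) U(y,x_i).
\]
The computation \eqref{eq:step1}--\eqref{eq:step3} now gives
\[
L_k(F) = \frac{1}{(n+1)! (n-1)!} \int B_{n+1}(a;x) B_{n-1}(b;y) \Delta(x)^{\beta} \Delta(y)^{\beta} \sum_i x_i^k q_i X_i \, dx \, dy.
\]
Since $Q_k = \sum_j x_j^k q_j$, equation \eqref{eq:closed} says that $\int B_{n+1}(a;x) B_{n-1}(b;y) \Theta \, dx \, dy = 0$, where
\begin{equation}
\Theta(x,y) = \Delta(x)^{\beta} \Delta(y)^{\beta} \sum_{i,j} (x_j - x_i) q_i q_j X_i.
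\end{equation}
The function $\Theta$ is symmetric in $x$ and in $y$, so by \eqref{eq:Jack} all its moments vanish. It is a linear combination of the $X_i$ with polynomial coefficients, so it is continuous and has a finite exponential moment. Its Fourier transform is then real analytic with zero Taylor series, and therefore $\Theta = 0$.

Choose distinct points $x_1, \dots, x_4, s_1, \dots, s_{n-2}$ in $I$, and evaluate $\Theta$ at $x = (x_1,x_2,x_3,s)$ and $y = (x_4,s)$. Both Vandermonde factors are nonzero, and $q_i = 0$ for $i > 3$. For $i \leq 3$,
\[
q_i = \frac{h_i}{\prod_{j \leq 3, j \neq i} (x_j - x_i)}, \qquad h_i = (x_4 - x_i)^{\beta-1} g(x_i), \qquad g(z) = \prod^{n-2}_{k=1} (s_k - z)^{\beta-2}.
\]
One finds $q_1 \sum_j (x_j - x_1) q_j = h_1 (h_2 - h_3) / \Delta(x_1,x_2,x_3)$, and similarly after cyclic permutations of the indices. Thus
\begin{equation}
h_1 (h_2 - h_3) X_1 + h_2 (h_3 - h_1) X_2 + h_3 (h_1 - h_2) X_3 = 0.
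\end{equation}
The three coefficients sum to zero. Dividing by $h_1 h_2$, we obtain
\begin{equation} \label{eq:first}
\phi(x_2) (X_1 - X_3) = \phi(x_1) (X_2 - X_3), \qquad \phi(z) = 1 - \frac{(x_4 - x_3)^{\beta-1} g(x_3)}{(x_4 - z)^{\beta-1} g(z)}.
\end{equation}
Exchanging $x_3$ and $x_4$ fixes $X_3$, exchanges $X_1$ and $X_2$, and turns $\phi$ into a function $\tilde{\phi}$. So we also have
\begin{equation} \label{eq:second}
\tilde{\phi}(x_2) (X_2 - X_3) = \tilde{\phi}(x_1) (X_1 - X_3).
\end{equation}
Together, \eqref{eq:first} and \eqref{eq:second} give
\[
\left( \phi(x_2) \tilde{\phi}(x_2) - \phi(x_1) \tilde{\phi}(x_1) \right) (X_1 - X_3) = 0.
\]

The assumption $\beta \geq 4$ ensures that the rational function $\phi \tilde{\phi}$ is not constant. Indeed, if $n \geq 3$, both factors have a pole at $s_1$. If $n = 2$, then at $x_3$ the factor $\phi$ has a simple zero, while $\tilde{\phi}$ has a pole of order $\beta - 1 > 1$. Hence $X_1 = X_3$ on a dense set, and by continuity
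\begin{equation}
U(x_2,x_3,s) U(x_4,x_1,s) = U(x_2,x_1,s) U(x_4,x_3,s)
\end{equation}
for all arguments in $I$.

Fix $p \in I$. The last identity shows that $U(z,x_2,\dots,x_n) / U(p,x_2,\dots,x_n)$ does not depend on $x_2$. By symmetry it depends on none of $x_2, \dots, x_n$, so it is a positive function $w_0(z)$. Replacing the coordinates by $p$ one at a time gives $U(x) = U(p,\dots,p) \prod_i w_0(x_i)$. We absorb the positive constant into $w_0$, and theorem \ref{thm:converse} is proved.

\section{Proof of theorem \ref{thm:sharp}} \label{sec:sharp}

Now $\beta > 0$ is arbitrary. We first exhibit the relations whose existence is asserted. For even $\beta$, \eqref{eq:bilinear} contains the identity
\[
(\psi^* Z_2)(b,a) = (\partial_b - \partial_a)^{\beta-1} Z_1(a) Z_1(b).
\]
At any real $b > a$, this is a nontrivial polynomial relation among the functions in part (i). For any integer $\beta$ and $x \in \R^3$,
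\[
\sum^3_{j=1} \lvert \Delta(x^{(j)}) \rvert^{\beta} R(x^{(j)},x_j)^{\beta} = \left( 2 + (-1)^{\beta} \right) \lvert \Delta(x) \rvert^{\beta},
\]
because $R(x^{(j)},x_j)$ is negative only when $x_j$ is the middle point. Integrating and using \eqref{eq:eigen}, we express $Z_3(0)$ as a bilinear form in finitely many Taylor coefficients of $Z_1$ and $Z_2$ at $0$. We may take these coefficients linearly independent. They remain so after $Z_3(0)$ is added, since $Z_n$ is homogeneous of degree $n$ in $\mu$. This gives the last statement of part (ii).

To prove independence, we consider finitely many functions on $\cM$ of the form
\begin{equation} \label{eq:ell}
\ell_s(\mu) = \frac{1}{n_s!} \int_{\R^{n_s}} f_s(x) \lvert \Delta(x) \rvert^{\beta} d\mu(x),
\end{equation}
with $f_s$ entire and symmetric. Suppose that a nonzero polynomial $P$ in the $\ell_s$ vanishes on $\cM$. Give $\ell_s$ the weight $n_s$. Since $\mu$ can be multiplied by any positive constant, we may assume that $P$ is homogeneous of some weight $N \geq 1$. Write
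\[
P = \sum_d \frac{1}{d!} \sum_{s_1, \dots, s_d} P_{s_1 \cdots s_d} \ell_{s_1} \cdots \ell_{s_d},
\]
with coefficients symmetric in their indices.

For $S \subset \{1, \dots, N\}$, let $x_S$ list the $x_i$, $i \in S$, in increasing order of $i$. For a set partition $\Pi = \{S_1, \dots, S_d\}$ of $\{1, \dots, N\}$, put
\begin{equation}
\Delta_{\Pi}(x) = \prod^d_{k=1} \Delta(x_{S_k}), \qquad G_{\Pi}[P,f](x) = \sum_{\substack{s_1, \dots, s_d \\ n_{s_k} = \lvert S_k \rvert}} P_{s_1 \cdots s_d} \prod^d_{k=1} f_{s_k}(x_{S_k}).
\end{equation}
By weak approximation, $P$ also vanishes at $\mu = \sum^N_{i=1} \epsilon_i \delta_{x_i}$ for all $\epsilon_i \geq 0$ and $x_1 > \dots > x_N$. For this measure,
\[
\ell_s = \sum_{\lvert S \rvert = n_s} f_s(x_S) \Delta(x_S)^{\beta} \prod_{i \in S} \epsilon_i.
\]
The coefficient of $\epsilon_1 \cdots \epsilon_N$ in $P$ therefore gives
\begin{equation} \label{eq:polarized}
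\sum_{\Pi} \Delta_{\Pi}(x)^{\beta} G_{\Pi}[P,f](x) = 0, \qquad x_1 > \dots > x_N.
\end{equation}

\begin{lemma} \label{lemma:monodromy}
Let $\gamma \in \R \setminus \Z$. Let $g_s$ be entire functions of $n_s$ variables, not necessarily symmetric, such that those with the same number of variables are linearly independent. If $P$ is homogeneous of weight $N$ and $\sum_{\Pi} \Delta_{\Pi}^{\gamma} G_{\Pi}[P,g] = 0$ for $x_1 > \dots > x_N$, then $P = 0$.
\end{lemma}

\begin{proof}
Each term continues analytically along every path of regular points in $\C^N$. Take a loop that winds once around the hyperplane $x_i = x_j$ and has winding number zero around the others. Continuation along it multiplies the term indexed by $\Pi$ by $e^{2\pi \sqrt{-1} \gamma} \neq 1$ if $i$ and $j$ lie in the same block, and by $1$ otherwise. Distinct set partitions have distinct systems of multipliers. Joint eigenvectors with distinct systems of eigenvalues are linearly independent, so every $G_{\Pi}[P,g]$ vanishes.

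For fixed $\Pi$, the products $\prod_k g_{s_k}(x_{S_k})$ are linearly independent, because their factors depend on disjoint sets of variables. Every coefficient of $P$ occurs in some $G_{\Pi}[P,g]$, and so $P = 0$.
\end{proof}

The function $\partial^{\alpha} Z_n(a)$ has the form \eqref{eq:ell}, with $f_s = \partial_a^{\alpha} B_n(a;\cdot)$. If the $\ell_s$ are linearly independent, then so are the $f_s$ with any given number of variables. For $\beta \notin \Z$, lemma \ref{lemma:monodromy} with $\gamma = \beta$ and \eqref{eq:polarized} give $P = 0$, a contradiction. This proves part (ii).

It remains to prove the independence in part (i) when $\theta \notin \Z$. The idea is to lower the exponent in \eqref{eq:polarized} from $\beta$ to $\theta$ by using the decay of the Dunkl kernel. By \eqref{eq:triangular}, at a regular point the $T^{\alpha} Z_n(a)$ and the $\partial^{\alpha} Z_n(a)$ are related by an invertible triangular substitution. So we may take $\ell_s = T^{\alpha} Z_n(a)$, for distinct triples $s = (n,a,\alpha)$ with $a_1 > \dots > a_n$. Then
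\[
f_s(x) = \frac{1}{n! \, c_n} \sum_{\sigma \in S_n} (\sigma x)^{\alpha} E_n(a; \sigma x).
\]

In \eqref{eq:polarized}, replace $x$ by $\lambda x$ with $\lambda > 0$, and continue analytically in $\lambda$ to $\lambda = ir$ with $r > 0$. By proposition \ref{prop:RdJ}, as $r \to \infty$ the factor belonging to one block is
\begin{equation}
(ir)^{\beta \binom{n}{2}} \Delta(x)^{\beta} f_s(irx) = r^{e_s} \left( \Delta(x)^{\theta} g_s(x;r) + o(1) \right),
\end{equation}
where
\begin{equation}
e_s = \theta \binom{n}{2} + \lvert \alpha \rvert, \qquad g_s(x;r) = C_s \sum_{\sigma \in S_n} v_{\sigma} (\sigma x)^{\alpha} e^{ir a \cdot \sigma x},
\end{equation}
and $C_s$ is a nonzero constant. Let $e$ be the largest value of $e_{s_1} + \dots + e_{s_d}$ over the monomials of $P$, and let $P' \neq 0$ be the sum of the terms of $P$ that attain it. The $g_s$ are bounded in $r$, so after dividing by $r^e$ we get
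\begin{equation}
\lim_{r \to \infty} \sum_{\Pi} \Delta_{\Pi}(x)^{\theta} G_{\Pi}[P', g(\cdot\,;r)](x) = 0, \qquad x_1 > \dots > x_N.
\end{equation}
For fixed $x$, this sum is a finite linear combination of functions $\exp(i\omega r)$ with real $\omega$. Such a combination tends to zero only if it vanishes identically. In particular, it vanishes at $r = 1$.

The functions $g_s(\cdot\,;1)$ with a given $n$ are linearly independent. To see this, expand them in the linearly independent functions $x^{\alpha'} \exp(i \eta \cdot x)$. For $s = (n,a,\alpha)$, the only term with $\eta_1 > \dots > \eta_n$ is $C_s v_{\mathrm{id}} x^{\alpha} \exp(i a \cdot x)$. This term is nonzero and determines $s$.

Lemma \ref{lemma:monodromy} with $\gamma = \theta$ now gives $P' = 0$. This contradiction completes the proof of theorem \ref{thm:sharp}.

\end{document}
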